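\documentclass[reqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dK}{\,d\mathsf{K}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\title{A convexity approach to an anisotropic nonlocal\\ porous medium equation with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the porous-medium equation with an anisotropic Riesz pressure and quadratic confinement. Carrillo, Guimar\~aes, Padilla-Garza and Shu recently proved that the energy minimizer is its only bounded continuous steady state, and that weak solutions converge to it in H\"older norms. We give short, self-contained proofs of both results. One application of the maximum principle shows that the effective potential of any steady state is convex, and uniqueness follows. No formula for the minimizer is needed, so the restriction $s\le5$ on the Riesz exponent disappears. The H\"older estimate required for convergence is proved in full, by a single argument for all $d-2<s<d$.
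\end{abstract}

\section{Introduction}

We are concerned with the equation
\begin{equation}\label{eq:pde}
\partial_tu=\nabla\cdot\bigl(u\nabla V[u]\bigr),\qquad V[u]:=W*u+|x|^2,
\end{equation}
in $\R^d$, $d\ge2$, where
\[
W(x)=|x|^{-s}\,\Omega\Bigl(\frac{x}{|x|}\Bigr),\qquad d-2<s<d,
\]
and $\Omega$ is smooth, even and positive. It is the Wasserstein gradient flow of
\[
\mathcal E[\mu]=\frac12\iint W(x-y)\,d\mu(x)\,d\mu(y)+\int|x|^2\,d\mu(x).
\]
For $\Omega\equiv1$, equation \eqref{eq:pde} is the fractional porous-medium equation of \cite{CV1} in self-similar variables. Its gradient-flow structure was developed in \cite{LMS}. Convergence to equilibrium was obtained in \cite{CV2}, and an exponential rate in one dimension in \cite{CHSV}. The anisotropic problem was treated by Carrillo, Guimar\~aes, Padilla-Garza and Shu \cite{CGPS}. The purpose of this paper is to give simpler proofs of their two main results.

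\medskip
{\bf 1. Steady states.-}
For a steady state $\rho$, the potential $V[\rho]$ is constant on each component of $\{\rho>0\}$. The difficulty is that the constants may differ, and that $V[\rho]$ may take smaller values elsewhere. Following the isotropic argument of Caffarelli and V\'azquez \cite{CV2}, the proof of \cite[Theorem 3]{CGPS} compares $\rho$ with a rescaled minimizer. It uses the convexity of the minimizer's potential, a sliding argument from each side, and a connectedness argument. It also uses the explicit ellipsoidal form of the minimizer (see \cite{FMMRSV}), which is the source of the restriction $s\le5$.

In both papers, convexity is deduced from the Euler--Lagrange inequality. We reverse this order: we prove directly that $V[\rho]$ is convex for \emph{every} steady state, and the Euler--Lagrange inequality follows. The tool is the concavity function of Korevaar \cite{Kor} and Kennington \cite{Ken}. Our observation is that, at a positive maximum of this function, the intermediate point lies in $\{\rho>0\}$. There $V[\rho]$ is locally constant, so that point can be moved along its segment at no cost.

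\medskip
{\bf 2. Long-time asymptotics.-}
The convergence result \cite[Theorem 5]{CGPS} also rests on a uniform H\"older estimate. In the isotropic case this is due to Caffarelli, Soria and V\'azquez \cite{CSV} for $s\ne d-1$, and to Caffarelli and V\'azquez \cite{CV3} for $s=d-1$; see also \cite{ITV}. The appendix of \cite{CGPS} outlines how to adapt these proofs, with three oscillation lemmas and three ranges of $s$. We give a complete proof that needs neither an intermediate-value lemma nor a distinction between ranges.

The ingredients of that proof are known. The truncated entropy comes from \cite{CSV}, and the use of its nonlocal cross term from \cite{CCV,CSV}. We justify the entropy identity by the commutator estimate of \cite{CET}. The intermediate-value lemma is replaced by an integrated form of Silvestre's time-dependent barrier \cite{Sil}. The iteration uses intrinsic scaling \cite{DiB} and a moving frame at each scale, as in \cite{CVas,CV3}. The final compactness argument follows the scheme of \cite{CV2,CGPS}.

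\medskip
{\bf 3. Organization of the paper.-}
Section \ref{sec:main} contains the hypotheses and the statements, and Section \ref{sec:prelim} two preliminary lemmas. Uniqueness is proved in Section \ref{sec:unique}, regularity in Section \ref{sec:reg}, and convergence in Section \ref{sec:conv}. We do not revisit the construction of solutions or the transport inequality of \cite{CGPS}.

\section{Main results}\label{sec:main}

Set $\alpha:=s-d+2\in(0,2)$. The Fourier transform $\widehat W$ is homogeneous of degree $s-d$. We use the two hypotheses of \cite{CGPS}, which say that the inverse $L$ of $f\mapsto W*f$ and the operator $Af:=-\Delta(W*f)$ have positive kernels:
\begin{align}
\frac1{\widehat W(\xi)}&=\int(1-\cos\xi\cdot z)\,K_L(z)\,dz,\qquad K_L>0,\tag{$\mathbf H_L$}\label{hl}\\
|\xi|^2\,\widehat W(\xi)&=\int(1-\cos\xi\cdot z)\,K(z)\,dz,\qquad K>0.\tag{$\mathbf H_A$}\label{ha}
\end{align}
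Here $K_L$ and $K$ are even, smooth away from the origin, and homogeneous of degrees $s-2d$ and $-d-\alpha$. Either hypothesis makes $\widehat W$ comparable to $|\xi|^{s-d}$. For $\varphi\in C_b^2(\R^d)$ we write
\[
L\varphi(x)=\frac12\int\bigl(2\varphi(x)-\varphi(x+z)-\varphi(x-z)\bigr)K_L(z)\,dz,
\]
and $A\varphi$ is given by the same formula with $K$.

A bounded continuous probability density $\rho$ is a \emph{steady state} if $V[\rho]\in H^1_{\rm loc}(\{\rho>0\})$ and $\int_{\{\rho>0\}}\rho|\nabla V[\rho]|^2=0$. Since $V[\rho]$ is continuous, this means that $V[\rho]$ is locally constant on $\{\rho>0\}$.

\begin{theorem}[Uniqueness of steady states]\label{thm:unique}
Assume \eqref{hl}, and let $\rho$ be a bounded continuous probability density which is a steady state. Then $V[\rho]$ is convex, and $\rho\,dx$ is the unique minimizer of $\mathcal E$ among probability measures.
\end{theorem}

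By a \emph{weak solution} we mean a narrowly continuous curve $u(t)$ of nonnegative measures of constant finite mass, which belongs to $L^2_tH^{\alpha/2}_x$ on compact time intervals and satisfies the equation in distributions. The flux is well defined: $|\xi|\widehat W\le C|\xi|^{\alpha-1}$ and $\widehat u$ is bounded, so $\nabla W*u\in L^2_tL^2_x$.

\begin{theorem}[Regularity]\label{thm:reg}
Assume \eqref{ha}. There are $\eta\in(0,1)$ and $C$, depending only on $W$, such that every unit-mass weak solution of \eqref{eq:pde} on $[0,\infty)$ satisfies
\begin{equation}\label{eq:holder}
\sup_{t\ge1}\|u(t)\|_{C^\eta(\R^d)}\le C.
\end{equation}
\end{theorem}

\begin{theorem}[Asymptotic convergence]\label{thm:conv}
Assume \eqref{hl} and \eqref{ha}. Let $u$ be a unit-mass weak solution of \eqref{eq:pde} on $[0,\infty)$ such that
\begin{equation}\label{eq:diss}
\sup_{t\ge0}\int|x|^2u(t)\,dx+\int_0^\infty\mathcal D(t)\,dt<\infty,
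\qquad \mathcal D(t):=\int u\,|\nabla V[u]|^2\,dx.
\end{equation}
Let $\eta\in(0,1)$ be the exponent of Theorem \ref{thm:reg}, or any other exponent for which the left side of \eqref{eq:holder} is finite. Then the minimizer of $\mathcal E$ has a density $\overline\rho\in C^\eta(\R^d)$, and for every $0<\beta<\eta$,
\[
u(t)\longrightarrow\overline\rho\quad\text{in }C^\beta(\R^d)\quad\text{as }t\to\infty.
\]
\end{theorem}

Theorem 5 of \cite{CGPS} concerns the solutions constructed in Theorem 1 of that paper. These are weak solutions in the above sense, and they satisfy $\mathcal E[u(T)]+\int_0^T\mathcal D\,dt\le\mathcal E[u_0]<\infty$, which gives \eqref{eq:diss}. Thus Theorems \ref{thm:unique} and \ref{thm:conv} contain \cite[Theorems 3 and 5]{CGPS}, without the condition $s\le5$.

\section{Preliminaries}\label{sec:prelim}

In this section we assume \eqref{hl}, and $g_\varepsilon$ is a Gaussian approximate identity. The first lemma is the usual maximum principle for $L$, in a form that requires no smoothness.

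\begin{lemma}[Maximum principle]\label{lem:max}
Let $f$ be bounded, continuous and integrable. Then $q:=W*f$ is continuous and tends to zero at infinity. If $q$ has a positive global maximum at $x_0$, then $f(x_0)>0$.
\end{lemma}

\begin{proof}
The function $(W\mathbf 1_{B_R})*f$ is uniformly continuous and integrable, so it vanishes at infinity. It differs from $q$ by at most $CR^{-s}\|f\|_1$. This proves the first claim.

By Fourier inversion and \eqref{hl}, $L(q*g_\varepsilon)=f*g_\varepsilon$. Let $\varphi(x)=e^{-|x-x_0|^2}$ and $\kappa>0$. Since $x_0$ is the only maximum point of $q+\kappa\varphi$, the functions $q*g_\varepsilon+\kappa\varphi$ have maximum points $x_\varepsilon\to x_0$. The integrand defining $L(q*g_\varepsilon+\kappa\varphi)(x_\varepsilon)$ is nonnegative, so Fatou's lemma gives
\[
f(x_0)+\kappa L\varphi(x_0)\ge\int\bigl(q(x_0)-q(x_0+z)\bigr)K_L(z)\,dz.
\]
The right side is positive and independent of $\kappa$. Let $\kappa\to0$.
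\end{proof}

\begin{remark}
As shown in \cite{CGPS}, the positivity of $\Omega$ is a consequence of \eqref{hl}. This also follows from Lemma \ref{lem:max}, whose proof does not use it. Applied to $-f$, the lemma gives $W*f\ge0$ for $f\ge0$, so $W\ge0$. If $W(x_0)=0$ with $x_0\ne0$, letting $\varepsilon\to0$ in $L(W*g_\varepsilon)(x_0)=g_\varepsilon(x_0)$ gives $\int W(x_0+z)K_L(z)\,dz=0$, which is impossible.
\end{remark}

The second lemma is the classical sufficiency of the Euler--Lagrange conditions.

\begin{lemma}[Euler--Lagrange conditions]\label{lem:EL}
Let $\rho$ be a bounded continuous probability density. If $V[\rho]$ attains its global minimum $C_0$ at every point of $\{\rho>0\}$, then $\rho\,dx$ is the unique minimizer of $\mathcal E$.
\end{lemma}

\begin{proof}
Since $V[\rho]\ge|x|^2$, the density $\rho$ has compact support and finite energy. Let $\mu$ be a probability measure of finite energy and $\sigma=\mu-\rho\,dx$. Then
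\[
\mathcal E[\mu]-\mathcal E[\rho]=\int(V[\rho]-C_0)\,d\mu+\frac12\iint W(x-y)\,d\sigma(x)\,d\sigma(y).
\]
The double integral equals $(2\pi)^{-d}\int\widehat W|\widehat\sigma|^2$. Indeed, this is true with $W*g_\varepsilon$ in place of $W$, and one passes to the limit by dominated convergence on one side, using $W*g_\varepsilon\le CW$, and by monotone convergence on the other. Hence $\mathcal E[\mu]>\mathcal E[\rho]$ unless $\sigma=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:unique}}\label{sec:unique}

Write $V=V[\rho]$ and fix $h\in\R^d$. For $x\in\R^d$ and $\theta\in[0,1]$, set
\[
F(x,\theta):=V(x+\theta h)-(1-\theta)V(x)-\theta V(x+h).
\]
Convexity of $V$ means that $F\le0$ for every $h$. Because the confinement is quadratic,
\begin{equation}\label{eq:F}
F(x,\theta)=(W*f_\theta)(x)-\theta(1-\theta)|h|^2,\qquad
f_\theta:=\rho(\cdot+\theta h)-(1-\theta)\rho-\theta\rho(\cdot+h).
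\end{equation}

Suppose that $\sup F>0$. Since $W*\rho$ vanishes at infinity, $(W*f_\theta)(x)\to0$ as $|x|\to\infty$, uniformly in $\theta$. Thus the maximum points of $F$ form a nonempty compact set. Choose one, $(x_0,\theta_0)$, with $\theta_0$ as large as possible. As $F(\cdot,0)=F(\cdot,1)=0$, we have $0<\theta_0<1$.

By \eqref{eq:F}, $W*f_{\theta_0}$ has a positive global maximum at $x_0$. Lemma \ref{lem:max} gives
\[
\rho(x_0+\theta_0h)\ge f_{\theta_0}(x_0)>0.
\]
Hence $V$ is constant near $x_0+\theta_0h$, and so $\theta\mapsto F(x_0,\theta)$ is affine near $\theta_0$. An affine function with an interior maximum is constant. This contradicts the maximality of $\theta_0$, and proves that $V$ is convex.

Every point of $\{\rho>0\}$ is a local minimum of $V$, hence a global minimum. Lemma \ref{lem:EL} completes the proof.\qed

\section{Proof of Theorem \ref{thm:reg}}\label{sec:reg}

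We assume \eqref{ha}, and constants depend only on $W$ unless stated otherwise. Until the last paragraph of this section, $u$ is a weak solution, on a compact time interval, of the unconfined equation
\begin{equation}\label{eq:free}
\partial_tu+\nabla\cdot(uv)=0,\qquad v=-\nabla W*u,\qquad \nabla\cdot v=Au.
\end{equation}
We write $\delta f=f(x)-f(y)$, $d\mathsf K=K(x-y)\,dx\,dy$, and
\[
\cB(f,g):=\frac12\iint\delta f\,\delta g\dK=\int f\,Ag\,dx,\qquad [f]^2:=\cB(f,f).
\]
If $fg=0$, then $\cB(f,g)=-\iint f(x)g(y)\dK$. The seminorm $[f]$ is equivalent to that of $\dot H^{\alpha/2}$. The Sobolev inequality $\|f\|_{2d/(d-\alpha)}\le C[f]$ and H\"older's inequality give, for $f\in H^{\alpha/2}$,
\begin{equation}\label{eq:nash}
\|f\|_2^2\le C\|f\|_1^{2\vartheta}[f]^{2-2\vartheta},\quad \vartheta:=\frac{\alpha}{d+\alpha},
\qquad\text{and}\qquad
\int|f|^{2+2\alpha/d}\le C\|f\|_2^{2\alpha/d}[f]^2 .
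\end{equation}
Bounds on $u$ that hold for almost every time extend to every time by narrow continuity. We use this without further mention.

\subsection{\texorpdfstring{The entropy identity and the $L^\infty$ estimate}{The entropy identity and the sup estimate}}

For $k>0$, let
\[
\Phi_\pm(u,k):=\Bigl(u\log\frac uk-u+k\Bigr)\mathbf 1_{\{\pm(u-k)>0\}},\qquad (u-k)_-:=(k-u)_+ .
\]
Then $\Phi_\pm\le(u-k)_\pm^2/k$, and $\Phi_\pm\ge(u-k)_\pm^2/2$ when $u\le1$ and $k\le1$.

\begin{lemma}[Entropy identity]\label{lem:entropy}
Let $\zeta(x,t)$ and $k(x,t)$ be bounded and Lipschitz, with $\inf k>0$, and let $f=(u-k)_\pm$. Suppose either that $u$ is bounded and $\zeta$ has bounded support, or that $\zeta\equiv1$, $k=k(t)$ and the sign is $+$. Then $Y(t):=\int\zeta^2\Phi_\pm(u,k)\,dx$ has an absolutely continuous representative, and
\begin{equation}\label{eq:entropy}
Y'=\int\Phi_\pm\,D(\zeta^2)\,dx\mp\int\zeta^2f\,\frac{Dk}{k}\,dx\mp\cB(\zeta^2f,u),\qquad D:=\partial_t+v\cdot\nabla .
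\end{equation}
\end{lemma}

\begin{proof}
Let a subscript $\varepsilon$ denote convolution with the probability density $J_\varepsilon(x)=c\,\varepsilon^{-d}e^{-|x|/\varepsilon}$. Then
\[
\partial_tu_\varepsilon+\nabla\cdot(u_\varepsilon v_\varepsilon)=\nabla\cdot r_\varepsilon,\qquad r_\varepsilon:=u_\varepsilon v_\varepsilon-(uv)_\varepsilon .
\]
We may assume $u\ne0$, so that $u_\varepsilon>0$. Multiply by $\varphi=\pm\zeta^2(\log(u_\varepsilon/k))_\pm$, which has compact support, and use
\[
u\,\partial_u\Phi_\pm-\Phi_\pm=\pm f,\qquad \partial_k\Phi_\pm=\mp f/k.
\]
This gives \eqref{eq:entropy} for $(u_\varepsilon,v_\varepsilon)$, with the additional term $-\int r_\varepsilon\cdot\nabla\varphi$.

In estimating this term, constants may depend on $u$, $\zeta$ and $k$. The choice of $J_\varepsilon$ gives $|\nabla\log u_\varepsilon|\le1/\varepsilon$. Since the measures $u(t)$ are tight, it also gives $|\log u_\varepsilon|\le C/\varepsilon$ on bounded sets. Hence $|\nabla\varphi|\le C/\varepsilon$ in both cases. Next,
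\[
r_\varepsilon(x)=-\frac12\iint J_\varepsilon(y)J_\varepsilon(z)\bigl(u(x-y)-u(x-z)\bigr)\bigl(v(x-y)-v(x-z)\bigr)\,dy\,dz .
\]
Since $u\in L^2_tH^{\alpha/2}_x$ and $|\widehat v|\le C|\xi|^{\alpha-1}|\widehat u|$, Plancherel's theorem yields
\[
\|u(\cdot+h)-u\|_{L^2_{t,x}}\le o(1)\,|h|^{\alpha/2},\qquad
\|v(\cdot+h)-v\|_{L^2_{t,x}}\le C|h|^{1-\alpha/2},
\]
where $o(1)$ is bounded and tends to zero with $h$. Thus $\|r_\varepsilon\|_{L^1_{t,x}}=o(\varepsilon)$, and the additional term tends to zero in $L^1_t$.

The remaining terms converge because $u_\varepsilon\to u$ in $L^1_{t,x}$ and in $L^2_tH^{\alpha/2}_x$, $v_\varepsilon\to v$ in $L^2_{t,x}$, and $\zeta^2(u_\varepsilon-k)_\pm$ is bounded, hence weakly convergent, in $L^2_tH^{\alpha/2}_x$.
\end{proof}

\begin{lemma}[$L^\infty$ bound]\label{lem:sup}
There is a constant $M$ such that every unit-mass weak solution of \eqref{eq:free} on $[0,1]$ satisfies $u\le M$ for $t\in[\frac12,1]$.
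\end{lemma}

\begin{proof}
Take $\zeta\equiv1$, $k=Ne^t$ and $f=(u-k)_+$ in \eqref{eq:entropy}. Since $\cB(f,u)\ge[f]^2$, we get $Y'\le-Z$, where $Z:=\|f\|_1+[f]^2$. By \eqref{eq:nash} and $\|f\|_1\le\min\{1,Z\}$,
\[
y:=NY\le\|f\|_2^2\le C\min\{Z^{1-\vartheta},Z^{1+\vartheta}\}.
\]
Thus $y'\le-cN\,H(y)$, with $H(y)=\max\{y^{1/(1-\vartheta)},y^{1/(1+\vartheta)}\}$. As $\int_0^\infty dy/H(y)<\infty$, we have $y(t)=0$ for $t\ge C/N$, whatever the value of $y(0)$. Take $N=2C$ and $M=Ne$.
\end{proof}

\subsection{H\"older estimates}

Fix a smooth radial cutoff $0\le\chi\le1$, equal to $1$ on $B_{1/2}$ and supported in $B_1$. The velocity at scale $r$ is
\[
v^r:=-\Gamma_r*u,\qquad \Gamma_r(z):=(1-\chi(z/r))\nabla W(z).
\]
It is bounded, continuous, and Lipschitz in $x$, so its trajectories $\dot X=v^r(X,t)$ are well defined. Since $\nabla W$ is odd,
\[
(v-v^1)(x)=\int\chi(x-y)\nabla W(x-y)\,\delta u\,dy.
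\]
This holds for smooth $u$, and by density for $u\in H^{\alpha/2}$. As $|\nabla W(z)|\le C|z|K(z)$, we obtain
\begin{equation}\label{eq:near}
|v-v^1|(x)\le C\int_{|x-y|<1}|x-y|\,|\delta u|\,K(x-y)\,dy .
\end{equation}

\begin{proposition}[Reduction of oscillation]\label{prop:osc}
There are $\varepsilon_0,\gamma,\tau_*\in(0,\frac12)$ with the following property. Let $u$ be a bounded weak solution of \eqref{eq:free} on $[-1,0]$, let $X$ be a trajectory of $v^1$, and let $I=[1-\omega,1]$ with $0<\omega\le1$. Suppose that, for all $t\in[-1,0]$,
\begin{equation}\label{eq:hyp}
u(\cdot,t)\in I\ \text{ on }B_4(X(t)),\qquad
\int_{|y|>4}\frac{\dist\bigl(u(X(t)+y,t),I\bigr)}{|y|^{d+\alpha}}\,dy\le\varepsilon_0\,\omega .
\end{equation}
Then $|v^1-\dot X|\le C\omega$ on $B_2(X(t))$. Moreover, there is an interval $I'\subset I$ of length $(1-\gamma)\omega$ such that $u(\cdot,t)\in I'$ on $B_{1/2}(X(t))$ for all $t\in[-\tau_*,0]$.
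\end{proposition}

\begin{proof}
We use coordinates centered at $X(t)$. Then \eqref{eq:entropy} holds with $D=\partial_t+w\cdot\nabla$, where $w=v-\dot X$. We have $\int\nabla\Gamma_1=0$ and $|\nabla\Gamma_1(z)|\le C(1+|z|)^{-d-\alpha}$. Hence \eqref{eq:hyp} gives $|\nabla v^1|=|\nabla\Gamma_1*(u-1)|\le C\omega$ on $B_2$, which proves the first claim. With \eqref{eq:near},
\begin{equation}\label{eq:w}
|w(x)|\le C\omega+C\int_{|x-y|<1}|x-y|\,|\delta u|\,K(x-y)\,dy\qquad\text{for }x\in B_2 .
\end{equation}
Set $a(t):=|\{u(t)<1-\omega/2\}\cap B_1|$. We raise the lower bound if $\int_{-1}^0a\,dt$ is small, and lower the upper bound otherwise.

\medskip
\noindent\textbf{Step 1: The lower bound.}
Let $k\in[1-\frac34\omega,1-\frac12\omega]$ be constant, $f=(k-u)_+$ and $g=(u-k)_+$. On $B_4$ we have $f,g\le\omega$ and, since $k\ge\frac14$, also $f^2/2\le\Phi_-\le4f^2$. Let $0\le\zeta\le1$ vanish for $|x|\ge R$, where $R\le1$, and satisfy $|\partial_t\zeta|+|\nabla\zeta|\le N$, where $N\ge1$. Put
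\[
E(t):=N^2\omega^2\,|\{u(t)<k\}\cap B_R| .
\]
From $u=k+g-f$ and $\delta(\zeta^2f)\,\delta f=(\delta(\zeta f))^2-f(x)f(y)(\delta\zeta)^2$, we find
\[
\cB(\zeta^2f,u)=-[\zeta f]^2-\iint(\zeta^2f)(x)g(y)\dK+\frac12\iint f(x)f(y)(\delta\zeta)^2\dK .
\]
By symmetry, the last term is at most the integral over $x\in B_R$. This is at most $CE$, by \eqref{eq:hyp} and $f\le\omega+\dist(u,I)$. Next, by \eqref{eq:w},
\[
\int\Phi_-D(\zeta^2)\le CE+CN\iint_{|x-y|<1}(\zeta f^2)(x)\,|x-y|\,|\delta u|\dK .
\]
When $x\in B_R$, $f(x)>0$ and $|x-y|<1$, we have
\[
\zeta(x)|\delta u|\le|\delta(\zeta f)|+N\omega|x-y|+\zeta(x)g(y).
\]
Since $\int_{B_1}|z|^2K<\infty$, Young's inequality now gives
\[
\int\Phi_-D(\zeta^2)\le\frac12[\zeta f]^2+\iint(\zeta^2f)(x)g(y)\dK+CE .
\]
Therefore \eqref{eq:entropy} yields
\begin{equation}\label{eq:cacc}
Y'+\tfrac12[\zeta f]^2\le CE .
\end{equation}

We apply De Giorgi's iteration. Let
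\[
R_n=\tfrac12(1+2^{-n}),\qquad Q_n=B_{R_n}\times(-R_n,0),\qquad k_n=1-\tfrac14(3-2^{-n})\omega,
\]
and $a_n=|\{u<k_n\}\cap Q_n|$. Choose $\zeta=1$ on $Q_{n+1}$, vanishing for $|x|\ge R_n$ and for $t\le-R_n$, with $N=C2^n$. By \eqref{eq:cacc}, the function $G=\zeta(k_n-u)_+/\omega$ satisfies
\[
\sup_t\|G\|_2^2+\int[G]^2\,dt\le C4^na_n .
\]
Since $G\ge2^{-n-3}$ on $\{u<k_{n+1}\}\cap Q_{n+1}$, the second inequality in \eqref{eq:nash} gives $a_{n+1}\le C^{n+1}a_n^{1+\alpha/d}$. Hence there is a constant $\nu\in(0,|B_1|)$ such that $a_n\to0$ whenever $a_0=\int_{-1}^0a\,dt\le\nu$. In that case $u\ge1-\frac34\omega$ on $B_{1/2}\times[-\frac12,0]$. This step uses only $\varepsilon_0\le1$.

\medskip
\noindent\textbf{Step 2: The upper bound.}
Suppose now that $\int_{-1}^0a\,dt>\nu$. Fix $b\in C_c^\infty(B_2)$ with $0\le b\le1$ and $b=1$ on $B_1$. Consider the barrier
\[
k(x,t)=1-\omega\,m(t)b(x)+\omega\kappa\,(t+1),\qquad m'=c_0a-2\Lambda m,\quad m(-1)=0 .
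\]
The positive constants $\Lambda$, $c_0$ and $\kappa$ are chosen below, with $c_0|B_1|\le\frac14$ and $\kappa\le1$. Thus $0\le m\le c_0|B_1|$ and $1-\frac14\omega\le k\le2$.

By \eqref{eq:hyp}, $(u-k)_+=f+e$, where $f$ vanishes outside $B_2$, $e$ vanishes in $B_4$, and $0\le e\le\dist(u,I)$. Put $g=(k-u)_+$. From $u=k+f+e-g$ and \eqref{eq:hyp},
\[
\cB(f,u)\ge[f]^2+\iint f(x)g(y)\dK-\omega\int f\,(mAb+C_1\varepsilon_0).
\]
Use \eqref{eq:entropy} with a cutoff $\zeta(x)$ equal to $1$ on $B_3$ and supported in $B_4$. Then $Y=\int_{B_2}\Phi_+\ge\frac12\|f\|_2^2$, and
\begin{equation}\label{eq:upper}
Y'+[f]^2+\iint f(x)g(y)\dK\le\omega\int f\Bigl(\frac{m'b-\kappa+m|w||\nabla b|}{k}+mAb+C_1\varepsilon_0\Bigr).
\end{equation}
When $f(x)>0$ and $|x-y|<1$, we have $|\delta u|\le C|x-y|+|\delta f|+g(y)$. By \eqref{eq:w} and Young's inequality,
\[
\omega m\int\frac{f|w||\nabla b|}{k}\le C_2\,\omega m\int f|\nabla b|+[f]^2+CY+Cm\iint f(x)g(y)\dK .
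\]
Take $c_0$ so small that $Cm\le\frac12$ in the last term. Since $g\ge\omega/4$ on $\{u<1-\omega/2\}$, we also have
\[
\frac12\iint f(x)g(y)\dK\ge c_1\,\omega\,a(t)\int f .
\]
The continuous function $Ab+C_2|\nabla b|$ is negative at every zero of $b$. By compactness, it is at most $\Lambda b$ on $B_2$ for some $\Lambda>0$. Finally, $(m'b-\kappa)/k\le2c_0a-\Lambda mb-\kappa/2$. Inserting these bounds into \eqref{eq:upper}, we get
\[
Y'\le CY+\omega\Bigl((2c_0-c_1)\,a+C_1\varepsilon_0-\frac\kappa2\Bigr)\int f .
\]
Choose $c_0\le c_1/2$ and $\kappa=2C_1\varepsilon_0$, so that $Y'\le CY$. As $f\le\omega m(t)$, we have $Y(-1)=0$, and so $Y\equiv0$. Thus $u\le1-\omega(m(t)-\kappa)$ on $B_1$.

Let $\tau_*=\nu/(2|B_1|)$. For $t\ge-\tau_*$ we have $\int_{-1}^ta\ge\nu/2$, and hence $m(t)\ge c_0e^{-2\Lambda}\nu/2=:2\gamma$. Take $\varepsilon_0$ so small that $\kappa\le\gamma$. Then $u\le1-\gamma\omega$ on $B_1\times[-\tau_*,0]$. Since $\gamma\le\frac14$, the conclusion holds in both cases.
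\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
For $M,r>0$, the change of variables
\begin{equation}\label{eq:scale}
u\longmapsto M^{-1}u\bigl(x_0+rx,\;t_0+M^{-1}r^\alpha t\bigr)
\end{equation}
preserves \eqref{eq:free}, and maps trajectories of $v^{\lambda r}$ to trajectories of $v^\lambda$.

\medskip
\noindent\textbf{Step 1: Iteration.}
Let $0\le u\le1$ solve \eqref{eq:free} on $[-1,0]$, and fix $x_0$. Let $r_j=\lambda^j$, and let $X_j$ be the trajectory of $v^{r_j}$ with $X_j(0)=x_0$. We first choose $\lambda\le\frac1{16}$ with $2\lambda^\alpha\le\tau_*$ and small enough for \eqref{eq:frames} below. We then choose $\eta\in(0,1)$ so small that
\begin{equation}\label{eq:eta}
\lambda^\eta\ge1-\gamma,\qquad \int_{|y|>4}\frac{(|y|/\lambda)^\eta-1}{|y|^{d+\alpha}}\,dy\le\varepsilon_0 .
\end{equation}
We construct intervals $[0,1]=I_0\supset I_1\supset\cdots$ of lengths $r_j^\eta$ with the following property. If $M_j=\max I_j$ and $\tau_j=r_j^\alpha/M_j$, then $\tau_j$ decreases, and for $t\in[-\tau_j,0]$,
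\begin{equation}\label{eq:ind}
u(\cdot,t)\in I_j\ \text{ on }B_{4r_j}(X_j(t)),\qquad |X_j(t)-X_{j-1}(t)|\le r_{j-1}/4 .
\end{equation}
For $j=0$ the first condition is clear and the second is omitted.

Suppose this is done up to $j$, and let $t\in[-\tau_j,0]$. Then $|X_j-X_i|\le r_i$ for $i\le j$. Given $|y|>4$, let $i$ be the largest index with $r_i\ge r_j|y|$, or $i=0$ if there is none. Then $u(X_j+r_jy,t)\in I_i$ and $r_i\le r_j|y|/\lambda$, so
\[
\dist\bigl(u(X_j+r_jy,t),I_j\bigr)\le r_i^\eta-r_j^\eta\le r_j^\eta\bigl((|y|/\lambda)^\eta-1\bigr).
\]
By \eqref{eq:eta}, the rescaling \eqref{eq:scale} with $(M,r,t_0)=(M_j,r_j,0)$ satisfies \eqref{eq:hyp}, with $\omega=r_j^\eta/M_j\le1$. Proposition \ref{prop:osc} gives an interval $I_{j+1}\subset I_j$, which we may enlarge to have length $r_{j+1}^\eta$, containing the values of $u$ on $B_{r_j/2}(X_j(t))$ for $t\in[-\tau_*\tau_j,0]$. Moreover,
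\[
M_{j+1}\ge M_j-(1-\lambda^\eta)r_j^\eta\ge M_j/2,
\qquad\text{so}\qquad \tau_{j+1}\le2\lambda^\alpha\tau_j\le\tau_*\tau_j .
\]

It remains to compare the trajectories. In the rescaled variables, as long as $|X_{j+1}-X_j|\le1$, their relative speed is at most
\[
|v^1(X_{j+1})-\dot X_j|+\|\Gamma_\lambda-\Gamma_1\|_1\le C+C\int_{\lambda/2}^1r^{-\alpha}\,dr\le C\lambda^{-\alpha/2}.
\]
Here we used that $\Gamma_\lambda-\Gamma_1$ is supported in $B_1$, that $u\le1$ on $B_4(X_j)$, and that $\alpha<2$. The trajectories meet at $t=0$, and the rescaled time interval has length at most $2\lambda^\alpha$. In the original variables, this gives
\begin{equation}\label{eq:frames}
|X_{j+1}-X_j|\le C\lambda^{\alpha/2}r_j\le r_j/4\qquad\text{on }[-\tau_{j+1},0].
\end{equation}
Thus $B_{4r_{j+1}}(X_{j+1})\subset B_{r_j/2}(X_j)$, and \eqref{eq:ind} holds for $j+1$.

At $t=0$, \eqref{eq:ind} says that the essential oscillation of $u(\cdot,0)$ on $B_{r_j}(x_0)$ is at most $r_j^\eta$. As $x_0$ and $j$ are arbitrary, $\|u(\cdot,0)\|_{C^\eta(\R^d)}\le C$.

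\medskip
\noindent\textbf{Step 2: The confined equation.}
By Lemma \ref{lem:sup}, Step 1 and \eqref{eq:scale}, every unit-mass weak solution of \eqref{eq:free} on $[0,1]$ has $C^\eta$ norm at most $C$ at time $1$. If $u$ solves \eqref{eq:pde} and $t_0\ge0$, then the self-similar change of variables
\[
\widetilde u(y,\tau)=e^{-2dt}\,u(e^{-2t}y,\,t_0+t),\qquad \tau=\frac{e^{2(s+2)t}-1}{2(s+2)},
\]
produces such a solution. The value $\tau=1$ corresponds to a fixed $t<1$. Since $t_0$ is arbitrary, \eqref{eq:holder} follows.
\end{proof}

\section{Proof of Theorem \ref{thm:conv}}\label{sec:conv}

Let $t_n\to\infty$. By \eqref{eq:diss}, $d_n:=\int_{t_n}^{t_n+1}\mathcal D\,dt\to0$. Choose $t_n'\in[t_n,t_n+1]$ with $u(t_n')\in H^{\alpha/2}$ and $\mathcal D(t_n')\le d_n$. By the H\"older bound, a subsequence of $u(t_n')$ converges locally uniformly to some $\rho\in C^\eta(\R^d)$. The moment bound shows that $\rho$ is a probability density and that the convergence also holds in $L^1$. Since
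\[
\|W*f\|_\infty\le C\bigl(r^{d-s}\|f\|_\infty+r^{-s}\|f\|_1\bigr)\qquad\text{for all }r>0,
\]
we have $V[u(t_n')]\to V[\rho]$ uniformly.

On a closed ball $B\subset\{\rho>0\}$, the densities $u(t_n')$ are eventually bounded below by a positive constant. Hence $\int_B|\nabla V[u(t_n')]|^2\le Cd_n\to0$, and $V[\rho]$ is constant on $B$. Thus $\rho$ is a steady state. By Theorem \ref{thm:unique}, it is the density $\overline\rho$ of the unique minimizer, and in particular does not depend on the sequence.

For $\varphi\in C_c^\infty(\R^d)$, the equation and the Cauchy--Schwarz inequality give
\[
\Bigl|\int\varphi\,\bigl(u(t_n)-u(t_n')\bigr)\,dx\Bigr|\le\|\nabla\varphi\|_\infty\,d_n^{1/2}\longrightarrow0 .
\]
Since $(t_n)$ was arbitrary, $u(t)\to\overline\rho$ in distributions as $t\to\infty$. By equicontinuity and the moment bound, the convergence holds in $L^1$. Finally, $f=u(t)-\overline\rho$ is bounded in $C^\eta(\R^d)$, and the interpolation inequalities
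\[
\|f\|_\infty\le C\|f\|_1^{\frac{\eta}{d+\eta}}\|f\|_{C^\eta}^{\frac{d}{d+\eta}},\qquad
[f]_{C^\beta}\le2\|f\|_\infty^{1-\beta/\eta}[f]_{C^\eta}^{\beta/\eta}
\]
give convergence in $C^\beta(\R^d)$ for every $0<\beta<\eta$.\qed

\end{document}
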